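\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}

\title{\bf Exact and Minimax Optimal Control Variates\\ for Metropolis-Hastings Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexopoulos, Dellaportas and Titsias reduce the variance of Metropolis-Hastings estimators by approximately solving a Poisson equation for a Gaussian approximation of the target. Their estimator stays unbiased when the increments of the solution are replaced by any antisymmetric function, and we show that the equation can then be solved exactly, for every square integrable test function, dimension and step size. The resulting estimator has zero variance on the Gaussian and needs no gradients and no extra target evaluations. For random walk Metropolis on an arbitrary target in $\R^d$ we prove that it estimates the mean with squared error $O\{(d+\Gap^{-1})(\I+e^{-d})/n\}$, where $\I$ is the Fisher information of the target relative to the Gaussian and $\Gap$ is the spectral gap. When the Hessian of the negative log-density is within $\epsilon$ of the identity the error is $O(\epsilon^2d^2/n)$, against order $d^2/n$ for the ergodic average. We prove that no algorithm making polynomially many evaluations of the target, adaptive or not, can improve this rate.
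\end{abstract}

\section{Introduction}

Control variates are attractive in Markov chain Monte Carlo because they can be applied after the chain has been run. For the random walk Metropolis (RWM) algorithm, which never sees a gradient, they give large gains in experiments with nearly Gaussian targets. This paper asks how large a gain can be guaranteed, and how large a gain is possible.

Let $x_0,x_1,\ldots$ be a Markov chain on $\R^d$ with kernel $P$ and invariant density $\pi$. The usual estimator of $\pi(F)=\int F\,d\pi$, and its asymptotic variance, are
\[
\mu_n(F)=\frac1n\sum_{i=0}^{n-1}F(x_i),\qquad
\sigma_F^2=\lim_{n\to\infty}n\,\Var_\pi\{\mu_n(F)\}.
\]
For a tuned RWM on a well-conditioned target, $\sigma_F^2$ has order $d$ for each coordinate \citep{ALPW}. The whole mean vector is therefore estimated with squared error of order $d^2/n$.

When $\nabla\log\pi$ is available, one can use the zero-variance control variates of \citet{AC} and \citet{MSI}, which are exact for Gaussian targets and polynomial $F$, or the control functionals of \citet{OGC}. Without gradients one can use the rejected proposals \citep{HT,DJ}. \citet{SS} survey both approaches.

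A third approach starts from the Poisson equation
\begin{equation}\label{eq:PE}
P\hat F-\hat F=\pi(F)-F,
\end{equation}
whose solution makes $F+P\hat F-\hat F$ constant \citep{AHO,Hen}. \citet{DK} solve \eqref{eq:PE} for Gaussian Gibbs samplers. \citet{MV} substitute the solution for the limiting diffusion of RWM. For product targets and functions of one coordinate they obtain asymptotic variance $O\{\log d/(d\,\Gap)\}$. Their bound assumes that $P$ is applied exactly, which in practice takes many additional target evaluations per iteration.

\citet{ADT} avoid this cost, for RWM and for the Metropolis-adjusted Langevin algorithm (MALA), by working with a Gaussian approximation of $\pi$. They find a family of functions on which the Gaussian kernel acts in closed form, and fit six parameters to approximate $\hat F$ when $F$ is a coordinate. The gains are established by simulation. \citet{TALD} regard zero variance as apparently out of reach for RWM and MALA. They change the sampler to one that leaves the Gaussian invariant, for which \eqref{eq:PE} is solvable. \citet{LTD} combine such samplers with transport maps and prove central limit theorems. To our knowledge none of these three methods has a quantitative variance guarantee on non-Gaussian targets.

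We keep the original samplers and prove three results.
\begin{enumerate}[label=(\alph*)]
\item \emph{Exactness.} No function in the family of \citet{ADT} solves the Gaussian Poisson equation (Proposition~\ref{prop:no}). In their estimator, however, the increment $\hat F(y)-\hat F(x)$ can be replaced by any antisymmetric function. The equation then has an explicit solution for every square integrable $F$ (Theorem~\ref{thm:exact}).
\item \emph{A guarantee for arbitrary targets.} For RWM we bound the error at every $n$ and $d$ by the relative Fisher information $\I$ (Theorem~\ref{thm:upper}). No product structure, convexity or tail condition is assumed. If the spectral gap has order $1/d$ and $e^{-d}\le\I\le d/4$, the variance of the mean falls by a factor of order at least $d/\I$.
\item \emph{Optimality.} On nearly Gaussian log-concave targets, no algorithm that makes the same polynomial number of target evaluations does better by more than a constant factor (Theorem~\ref{thm:lower}).
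\end{enumerate}
Exactness alone would be of limited value, since importance weights against the Gaussian also provide it. The point of (b) is that the error is linear in $\I$, whereas for a shifted Gaussian the importance weights have second moment $e^{\I}$.

Section~\ref{sec:method} constructs the estimator and states (a) and (b). Section~\ref{sec:app} applies it to log-concave targets and states (c). All proofs are in the Appendix.

\subsection{Some notation}

The $j$th coordinate of $x$ is $x^{(j)}$, and $\N(\cdot|m,S)$ is the Gaussian density. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|_{\rm op}$ for the operator norm, and $\Delta G=G(y)-G(x)$. Under $\E_{\pi q}$ we have $x\sim\pi$ and $y\sim q(\cdot|x)$. The spectral gap is $\Gap=\inf_f\pi\{f(f-Pf)\}/\Var_\pi(f)$. Constants $C$ are absolute, constants $C_\ell$ depend only on $\ell$, and both may change from line to line.

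\section{Metropolis-Hastings estimators with antisymmetric control variates}\label{sec:method}

\subsection{The form of the estimators for arbitrary targets}

Consider a Metropolis-Hastings chain with positive target $\pi$, positive proposal density $q$ and acceptance probability
\[
\alpha(x,y)=\min\Big\{1,\frac{\pi(y)q(x|y)}{\pi(x)q(y|x)}\Big\}.
\]
Let $y_i$ be the point proposed from $x_i$. Fix a Gaussian approximation $\N(\mu,\Sigma)$ of the target, with $\Sigma=LL^\top$. After the change of variables $x\mapsto L^{-1}(x-\mu)$ we may assume that it is $\tp=\N(0,I_d)$. Proposal covariances $c^2\Sigma$ become $c^2I_d$, and errors in the mean are measured in the norm given by $\Sigma^{-1}$. Let $\tq$ and $\ta$ be the proposal and acceptance probability that the algorithm would use on $\tp$. Thus $\tq(y|x)$ is $\N(y|x,c^2I_d)$ for RWM and $\N(y|(1-c^2/2)x,c^2I_d)$ for MALA.

We study estimators of the form
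\begin{equation}\label{eq:form}
\frac1n\sum_{i=0}^{n-1}\Big\{F(x_i)+\alpha(x_i,y_i)\phi(x_i,y_i)-\big[s(x_i,y_i)-\E_{q(y|x_i)}s(x_i,y)\big]\Big\}.
\end{equation}
The bracket is a static control variate, with conditional mean zero. Since $\pi(x)q(y|x)\alpha(x,y)$ is symmetric, the second term has mean zero in stationarity whenever it is integrable and $\phi(x,y)=-\phi(y,x)$. Zero-mean functions of the pair $(x,y)$ were used as control variates by \citet{HT}.

\citet{ADT} take $\phi=\Delta G$ and $s=\ta\phi$.\footnote{Their displayed estimator adds the static term. We use the sign that produces the cancellation described in their Section~2.3.} If $\pi=\tp$ and $s=\ta\phi$, the summand in \eqref{eq:form} is identically $\tp(F)$ exactly when
\begin{equation}\label{eq:flux}
\int\ta(x,y)\phi(x,y)\tq(y|x)\,dy=\tp(F)-F(x).
\end{equation}
For $\phi=\Delta G$ this is the Poisson equation. The family in their Proposition~1, with nonnegative $\gamma_j$, consists of the finite sums
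\begin{equation}\label{eq:family}
G(x)=\sum_j a_j\exp\{b_j^\top x-\gamma_j\|x\|^2\}.
\end{equation}

\begin{proposition}\label{prop:no}
Let $F(x)=x^{(1)}$. For RWM and MALA, in any dimension and at any step size, no $G$ of the form \eqref{eq:family} makes $\phi=\Delta G$ a solution of \eqref{eq:flux}.
\end{proposition}

\subsection{Exact solution for Gaussian targets}

Fix $0<\beta<1$ and let $K$ be the $\tp$-reversible autoregressive kernel with density
\[
k(y|x)=\N\big(y\,\big|\,\beta x,(1-\beta^2)I_d\big).
\]
We never simulate from $K$. We only use the solution of its Poisson equation,
\begin{equation}\label{eq:G}
G=\sum_{j\ge0}K^j\{F-\tp(F)\},
\end{equation}
which is the one exploited by \citet{TALD} and \citet{LTD}. For polynomial $F$ it is obtained by dividing the Hermite component of degree $j\ge1$ by $1-\beta^j$. In particular $G(x)=x/(1-\beta)$ for $F(x)=x$, and $G(x)=(xx^\top-I_d)/(1-\beta^2)$ for $F(x)=xx^\top$.

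Let $\chi:\R^d\to[0,1]$ be a cut-off. Its only purpose is to protect against heavy tails, and $\chi\equiv1$ is allowed. With the convention $0/0=0$, put
\[
h=\chi\,\frac{\pi}{\tp},\qquad
T(x,y)=\frac{h(y)-h(x)}{h(y)+h(x)},\qquad
w(x,y)=\frac{k(y|x)}{q(y|x)}.
\]
The normalising constant of $\pi$ cancels in $T$, and $(1+T)/2$ is an acceptance probability of the type introduced by \citet{Bar}. Our estimator is $\mu_n^*(F)=n^{-1}\sum_{i<n}H(x_i,y_i)$, where
\begin{equation}\label{eq:H}
H(x,y)=\{1-\chi(x)\}F(x)+\chi(x)\big\{\tp(F)+w(x,y)T(x,y)\Delta G\big\}.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $F\in L^2(\tp)$ and let $G$ be given by \eqref{eq:G}.
\begin{enumerate}[label=(\roman*)]
\item For every positive proposal density $\tq$, and so for RWM and MALA at any step size, the function
\[
\phi(x,y)=\frac{k(y|x)}{\ta(x,y)\tq(y|x)}\{G(y)-G(x)\}
\]
is antisymmetric and solves \eqref{eq:flux} for almost every $x$.
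\item For every target, $\mu_n^*(F)$ has the form \eqref{eq:form} with an antisymmetric $\phi$. If $F\in L^1(\pi)$ and $\E_{\pi k}\|\chi(x)\Delta G\|<\infty$, then $\E_{\pi q}H=\pi(F)$.
\item If $\pi=\tp$ and $\chi\equiv1$, then $\mu_n^*(F)=\pi(F)$ for every $n$.
\end{enumerate}
\end{theorem}

For example, write $\pi\propto e^{-V}\tp$ and take $\chi\equiv1$. The estimator of the mean is then
\begin{equation}\label{eq:mean}
\frac{1}{n(1-\beta)}\sum_{i=0}^{n-1}\frac{k(y_i|x_i)}{q(y_i|x_i)}\,(y_i-x_i)\,\tanh\frac{V(x_i)-V(y_i)}{2}.
\end{equation}

\subsection{Variance reduction for non-Gaussian targets}

The weight $w$ is a ratio of two $d$-dimensional densities, so it could be exponentially large. The choice of $\beta$ below prevents this.

\begin{assumption}\label{ass}
The target is $\pi\propto e^{-V}\tp$ with $V$ locally Lipschitz. The chain is RWM with $c^2=\ell^2/d$, started from $\pi$, and $\beta=(1+c^2)^{-1/2}$. Either $F:\R^d\to\R^p$ is $1$-Lipschitz, with $p$ arbitrary, or $F(x)=(f_j(x^{(j)}))_{j\le d}$ with $0\le f_j\le1$.
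\end{assumption}

The first case includes the mean vector, and the second includes marginal probabilities. The relative Fisher information is
\[
\I=\int\|\nabla V\|^2\,d\pi .
\]

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass} the following hold for all $d\ge1$, $n\ge1$ and $\ell>0$.
\begin{enumerate}[label=(\roman*)]
\item Let $\chi=\psi^2$, where $\psi(x)=\min\{1,(2-\|x\|/R)_+\}$ and $R=6\sqrt d$. Then
\[
\E\|\mu_n^*(F)-\pi(F)\|^2\le\frac{C_\ell}{n}\Big(d+\frac1\Gap\Big)\big(\I+e^{-d}\big).
\]
\item Let $\chi\equiv1$. Then
\[
\E\|\mu_n^*(F)-\pi(F)\|^2\le\frac{C_\ell}{n}\Big(d+\frac1\Gap\Big)\int e^{5\ell^2\|x\|^2/d}\,\|\nabla V\|^2\,d\pi .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:vrf}
Under Assumption~\ref{ass}, let $F(x)=x$, $\I\le d/4$ and $\Gap>0$. The ergodic averages satisfy $\sum_j\sigma^2_{x^{(j)}}\ge d^2/(8\ell^2)$. Hence, with the cut-off of Theorem~\ref{thm:upper}(i),
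\[
\frac{n\,\E\|\mu_n^*(F)-\pi(F)\|^2}{\sum_j\sigma^2_{x^{(j)}}}
\le C_\ell\Big(1+\frac{1}{d\,\Gap}\Big)\frac{\I+e^{-d}}{d}.
\]
\end{corollary}

Thus the target only has to be close to Gaussian \emph{per coordinate}. It may be far from $\tp$ in total variation.

\begin{remark}
We state Theorem~\ref{thm:upper} for RWM because MALA stores the gradient. The known zero-variance estimator \citep{AC,MSI} then averages $x+\nabla\log\pi(x)=-\nabla V(x)$, and its squared error is at most $2\I/(n\,\Gap)$. When $\Gap$ has order $1/d$, Theorem~\ref{thm:upper}(i) recovers this order of bound, up to the term $e^{-d}$, without gradients.
\end{remark}

\subsection{Algorithmic summary}

For the mean under RWM, the inputs are the standardised pairs $(x_i,y_i)$ and the stored ratios $\pi(y_i)/\pi(x_i)$.
\begin{enumerate}
\item Set $\beta=(1+c^2)^{-1/2}$ and $\log w_i=\frac d2\log(1+c^2)+\{\|y_i-x_i\|^2-\|y_i/\beta-x_i\|^2\}/(2c^2)$.
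\item Set $\varrho_i=\{\pi(y_i)/\pi(x_i)\}e^{(\|y_i\|^2-\|x_i\|^2)/2}$ and $T_i=\{\chi(y_i)\varrho_i-\chi(x_i)\}/\{\chi(y_i)\varrho_i+\chi(x_i)\}$.
\item Return the average of $\{1-\chi(x_i)\}x_i+\chi(x_i)w_iT_i(y_i-x_i)/(1-\beta)$.
\end{enumerate}
This takes $O(d)$ operations per iteration for all coordinates together, and nothing is fitted.

\section{Application to log-concave targets}\label{sec:app}

For $0<\epsilon\le1/2$ define
\[
\V_\epsilon=\big\{V\in C^2(\R^d):\ V(0)=0,\ \nabla V(0)=0,\ \sup_x\|\nabla^2V(x)\|_{\rm op}\le\epsilon\big\}.
\]
The corresponding targets $\pi_V\propto e^{-V}\tp$ have their mode at the origin, and the Hessian of $-\log\pi_V$ has eigenvalues in $[1-\epsilon,1+\epsilon]$.

Consider all randomised algorithms that evaluate $V$, or equivalently the unnormalised target, at $n$ adaptively chosen points and return a vector $\hat m$. There is no limit on computation. The minimax risk for the mean is
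\[
\mathcal R(n,d,\epsilon)=\inf_{\hat m}\ \sup_{V\in\V_\epsilon}\E\|\hat m-\pi_V(x)\|^2 .
\]

\subsection{Upper bound}

\begin{proposition}\label{prop:class}
Let $V\in\V_\epsilon$ and $d\ge48\ell^2$. Under Assumption~\ref{ass} the estimator \eqref{eq:mean} has squared error at most $C_\ell\epsilon^2d^2/n$ for every $n$. If $n\ge C_\ell\,d\log(2d)$, the same bound holds with $n$ target evaluations in total when the chain is started from $\N(0,\frac23I_d)$, its first half is discarded, and the estimate is projected on the ball of radius $\epsilon\sqrt{2d}$.
\end{proposition}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta_0>0$ such that, for all $0<\epsilon\le1/2$ and all positive integers $d,m,n$ with $d\le n\le(\delta_0d/m)^m$,
\[
\mathcal R(n,d,\epsilon)\ge\frac{\delta_0}{m^6}\,\frac{\epsilon^2d^2}{n}.
\]
\end{theorem}

Taking $m=J+1$, and $\ell=1$ in Proposition~\ref{prop:class}, gives the minimax rate.

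\begin{corollary}\label{cor:minimax}
For each integer $J\ge2$, all sufficiently large $d$, all $0<\epsilon\le1/2$ and $Cd\log d\le n\le d^J$,
\[
\frac{\delta_0}{(J+1)^6}\,\frac{\epsilon^2d^2}{n}\ \le\ \mathcal R(n,d,\epsilon)\ \le\ C\,\frac{\epsilon^2d^2}{n}.
\]
The upper bound is attained by post-processing RWM with \eqref{eq:mean}.
\end{corollary}

With $m=\lceil\log n\rceil$, the estimator remains optimal up to a factor $(\log n)^6$ until $n$ is exponential in $d$. On $\V_\epsilon$ we have $\I\le2\epsilon^2d$ and $\Gap^{-1}\le C_\ell d$, so the product $d\,\I$ in Theorem~\ref{thm:upper} cannot be improved in general. The lower bound applies to every gradient-free control variate, including one built from the exact solution of the Gaussian Poisson equation. It does not conflict with \citet{MV}, who assume a product target and exact access to $P$.

A loss of a factor $d$ without gradients is familiar in optimisation \citep{DJWW}, and \citet{GLL} prove query lower bounds for normalising constants. Our proof hides a linear tilt of the target behind a random tensor field. Its central inequality between trace and rank adapts the Schur product technique of \citet{Vyb} and \citet{HKNV} to vector-valued integrals.

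\section{Discussion}

On nearly Gaussian log-concave targets, post-processing the proposals of an ordinary RWM run is as efficient, up to constants, as any other use of polynomially many target evaluations. The step that makes this possible is to ask for an antisymmetric solution of \eqref{eq:flux} in place of an increment.

Several things are not proved here. We give no closed form for $\hat F$ in \eqref{eq:PE}, and the results show that none is needed for these rates. The constants $C_\ell$ come from crude estimates and are very large, and we report no experiments. The Gaussian approximation is fixed before the run. For $d\ll n\ll d\log d$ our upper and lower bounds on $\mathcal R$ differ by up to a factor $\log d$. Finally, we do not determine the best rate attainable from MALA output.

\newpage
\appendix
\begin{center}{\LARGE APPENDIX}\end{center}

\noindent We use three standard facts \citep{BGL}.
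\begin{itemize}
\item The Gaussian Poincar\'e inequality: a $\lambda$-Lipschitz real function of a standard Gaussian vector has variance at most $\lambda^2$.
\item The Talagrand and logarithmic Sobolev inequalities: $W_2^2(\pi,\tp)\le2\,\mathrm{KL}(\pi|\tp)\le\I$.
\item The Brascamp--Lieb and Cram\'er--Rao inequalities: $\nabla^2U\succeq\frac12I_d$ implies that the density proportional to $e^{-U}$ has covariance at most $2I_d$, and if also $\nabla^2U\preceq\frac32I_d$ the covariance is at least $\frac23I_d$.
\end{itemize}

\section*{Proof of Proposition \ref{prop:no}}

Here $P$ is the kernel for $\tp$, and $\ta(x,y)=\min\{1,e^{\tau^2(\|x\|^2-\|y\|^2)/2}\}$ with $\tau^2=1$ for RWM and $\tau^2=c^2/4$ for MALA. Suppose that $G-PG=x^{(1)}$ with $G$ as in \eqref{eq:family}. We may take the pairs $(b_j,\gamma_j)$ distinct and all $a_j\ne0$.

Let $d\ge2$. Solutions in $L^2(\tp)$ are unique up to constants, because $f=Pf$ gives $\E_{\tp\tq}[\ta(\Delta f)^2]=0$. Also $P$ commutes with orthogonal maps $O$. If $G_i$ denotes $G$ with coordinates $1$ and $i$ exchanged, it follows that $G\circ O=\sum_iO_{1i}G_i+\text{const}$. All the functions $G\circ O$ are therefore combinations of one finite set of exponentials. Distinct exponentials are linearly independent, so each orbit $\{O^\top b_j\}$ is finite, and $b_j=0$. Then $G$ and $G-PG$ are even, a contradiction.

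Let $d=1$. Replacing $G$ by its odd part, we may assume that $G(x)\sim\kappa x^j$ at $0$, with $j$ odd and $\kappa\ne0$. We have $G-PG=A(x)+\mathrm{sign}(x)B(x)$, where
\begin{align*}
A(x)&=\int_{\R}e^{\tau^2(x^2-y^2)/2}\{G(x)-G(y)\}\tq(y|x)\,dy,\\
B(x)&=\int_{-x}^{x}\big(1-e^{\tau^2(x^2-y^2)/2}\big)\{G(x)-G(y)\}\tq(y|x)\,dy
\end{align*}
are entire. Since $A+B=x$ for $x>0$ and $A-B=x$ for $x<0$, we get $B\equiv0$. But expanding at $0$ gives $B(x)\sim-\frac23\tau^2\kappa\,\tq(0|0)\,x^{j+3}$, a contradiction. \qed

\section*{Proof of Theorem \ref{thm:exact}}

The operator $K$ multiplies Hermite polynomials of degree $j$ by $\beta^j$. So \eqref{eq:G} converges in $L^2(\tp)$ and
\begin{equation}\label{eq:KG}
\int k(y|x)\Delta G\,dy=KG(x)-G(x)=\tp(F)-F(x).
\end{equation}
Both $\tp(x)k(y|x)$ and $\tp(x)\tq(y|x)\ta(x,y)$ are symmetric, hence so is their ratio. Together with \eqref{eq:KG} this proves (i).

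For (ii) take $s=\chi(x)w\Delta G$ and
\[
\phi(x,y)=\frac{\tp(x)k(y|x)}{\pi(x)q(y|x)\alpha(x,y)}\cdot\frac{2h(x)h(y)}{h(x)+h(y)}\cdot\Delta G .
\]
This function is antisymmetric, and $\alpha\phi=(1+T)s$. By \eqref{eq:KG}, $\E_{q(y|x)}s=\chi(x)\{\tp(F)-F(x)\}$. The summand in \eqref{eq:form} is thus $F+Ts+\chi\{\tp(F)-F\}=H$. Since $|T|\le1$ and $\E_{\pi q}\|s\|=\E_{\pi k}\|\chi(x)\Delta G\|<\infty$, both control variates are integrable, so both have mean zero. In (iii), $T\equiv0$. \qed

\section*{Proof of Theorem \ref{thm:upper}}

We may assume that the right-hand side is finite. Then $\I<\infty$, so $\pi$ has a finite second moment. Put $t=\arctan c$, so that $\beta=\cos t$ and $1-\beta=2\sin^2(t/2)$. We will use
\begin{equation}\label{eq:t}
2\sin(t/2)\le t\le c,\qquad \sin^{-2}(t/2)\le4\sin^{-2}t=4(1+d/\ell^2).
\end{equation}

\paragraph{Step 1: regularity of $G$.}
In both cases of Assumption~\ref{ass}, $\|F(x)-\tp(F)\|\le\|x\|+\sqrt d$. We claim that
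\begin{equation}\label{eq:split}
G=G_0+G_1,\qquad \sup_x\|G_0(x)\|\le\sqrt d,\qquad G_1\text{ is }(1-\beta)^{-1}\text{-Lipschitz}.
\end{equation}
If $F$ is $1$-Lipschitz, then $K^jF$ is $\beta^j$-Lipschitz and we take $G_0=0$. In the second case take $G_0=F-\tp(F)$. For $0\le f\le1$ on $\R$ and $j\ge1$, differentiating the Gaussian density gives $|(K^jf)'|\le\beta^j\{2\pi(1-\beta^{2j})\}^{-1/2}$. The sum over $j\ge1$ is at most
\[
\int_0^\infty\frac{\beta^u\,du}{\sqrt{2\pi(1-\beta^{2u})}}=\frac{\sqrt{\pi/8}}{\log(1/\beta)}\le\frac1{1-\beta}.
\]
Each coordinate of $G_1$ depends on its own variable, so \eqref{eq:split} follows. In particular Theorem~\ref{thm:exact}(ii) applies.

Let $e$ be a unit vector. By \eqref{eq:KG}, \eqref{eq:t}, \eqref{eq:split} and the Gaussian Poincar\'e inequality,
\[
\E_{k(y|x)}(e^\top\Delta G)^2\le(\|x\|+\sqrt d)^2+2d+\frac{2\sin^2t}{(1-\beta)^2}\le C_\ell(d+\|x\|^2).
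\]
Applying the Cauchy--Schwarz inequality and maximising over $e$, we get
\begin{equation}\label{eq:bessel}
\|\E_{k(y|x)}[T\Delta G]\|^2\le C_\ell(d+\|x\|^2)\,\E_{k(y|x)}T^2 .
\end{equation}
This is smaller by a factor of order $d$ than the bound from Jensen's inequality. The saving will pay for the spectral gap.

\paragraph{Step 2: decomposition of the error.}
Let $\bar H(x)=\E_{q(y|x)}H(x,y)$. The variables $H(x_i,y_i)-\bar H(x_i)$ are martingale differences. For a stationary reversible chain, the spectral theorem gives $\Var\{\mu_n(f)\}\le2\Var_\pi(f)/(n\,\Gap)$. Applying this to each coordinate of $\bar H$,
\begin{equation}\label{eq:dec}
n\,\E\|\mu_n^*(F)-\pi(F)\|^2\le2A_1+\frac{8}{\Gap}(A_2+A_3),
\end{equation}
where
\[
A_1=\E_{\pi q}\|\chi(x)wT\Delta G\|^2,\quad
A_2=\E_\pi\|\chi(x)\E_{k(y|x)}[T\Delta G]\|^2,\quad
A_3=\E_\pi\|(1-\chi)\{F-\tp(F)\}\|^2 .
\]
We have $\chi^2\pi\le h\tp$, and
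\[
h(x)T^2\le\frac{(\Delta h)^2}{h(x)+h(y)}\le2(\Delta\sqrt h)^2 .
\]
With \eqref{eq:bessel} this gives
\begin{equation}\label{eq:A12}
A_1\le2\,\E_{\tp k}\big[(\Delta\sqrt h)^2\,w\|\Delta G\|^2\big],\qquad
A_2\le C_\ell\,\E_{\tp k}\big[(\Delta\sqrt h)^2(d+\|x\|^2)\big].
\end{equation}
Both expectations are now Gaussian.

\paragraph{Step 3: a path from $x$ to $y$.}
We use the rotation argument of Maurey and Pisier \citep{Pis}. Let $x,z$ be independent standard Gaussian vectors and $X_u=x\cos u+z\sin u$. Then $(x,y)=(X_0,X_t)$ has law $\tp k$. For each $u$, the position $X_u$ and the velocity $\dot X_u$ are independent standard Gaussian vectors. Since $\sqrt h$ is locally Lipschitz, almost surely
\begin{equation}\label{eq:path}
(\Delta\sqrt h)^2\le t\int_0^t\{\nabla\sqrt h(X_u)^\top\dot X_u\}^2\,du .
\end{equation}
Fix $u\in[0,t]$ and put $\xi=X_u$, $\zeta=\dot X_u$ and $v=t/2-u$. Then
\[
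y-x=2\sin(t/2)\dot X_{t/2},\qquad
\dot X_{t/2}=\zeta\cos v-\xi\sin v,\qquad
z=\zeta\cos u+\xi\sin u .
\]
As $|v|\le t/2$, \eqref{eq:t} and \eqref{eq:split} give
\begin{equation}\label{eq:dG}
\|\Delta G\|\le2\sqrt d+\frac{\|\dot X_{t/2}\|}{\sin(t/2)}\le2\sqrt d+\|\xi\|+C_\ell\sqrt d\,\|\zeta\|,
\qquad \|x\|\le\|\xi\|+\|\zeta\| .
\end{equation}

\paragraph{Step 4: the weight.}
By \eqref{eq:t},
\[
2\log w=d\log(1+c^2)+\frac{\|y-x\|^2}{c^2}-\|z\|^2
\le\ell^2+\|\dot X_{t/2}\|^2-\|z\|^2
=\ell^2+a(\|\zeta\|^2-\|\xi\|^2)-b\,\xi^\top\zeta ,
\]
where $a=\sin(t/2)\sin(2u-t/2)$ and $b=2\sin(t/2)\cos(2u-t/2)$. Since $t<\pi/2$, we have $|a|\le\min\{2^{-1/2},3c^2/4\}$ and $|b|\le c$. In particular $1-4a/3\ge1/18$. Integrating over $\zeta$,
\[
\E[w^{4/3}\,|\,\xi]\le e^{2\ell^2/3}\Big(1-\frac{4a}3\Big)^{-d/2}\exp\Big\{\Big(\frac{2|a|}3+\frac{2b^2}{9(1-4a/3)}\Big)\|\xi\|^2\Big\}
\le e^{10\ell^2}e^{9c^2\|\xi\|^2/2}.
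\]
Here we used $-\log(1-4a/3)\le24|a|\le18c^2$.

Apply H\"older's inequality conditionally on $\xi$, with exponents $8$, $4/3$ and $8$. With \eqref{eq:dG} we obtain
\begin{align*}
\E\big[\{\nabla\sqrt h(\xi)^\top\zeta\}^2\,w\,\|\Delta G\|^2\,\big|\,\xi\big]
&\le C_\ell\|\nabla\sqrt h(\xi)\|^2e^{4c^2\|\xi\|^2}(d^2+\|\xi\|^2),\\
\E\big[\{\nabla\sqrt h(\xi)^\top\zeta\}^2(d+\|x\|^2)\,\big|\,\xi\big]
&\le C\|\nabla\sqrt h(\xi)\|^2(d+\|\xi\|^2).
\end{align*}
Now use $\|\xi\|^2\le C_\ell\,d\,e^{c^2\|\xi\|^2}$ and $t^2\le\ell^2/d$ in \eqref{eq:A12} and \eqref{eq:path}. The result is
\begin{equation}\label{eq:D}
A_1\le C_\ell\,d\,D,\qquad A_2\le C_\ell D,\qquad
D=\int e^{5c^2\|x\|^2}\|\nabla\sqrt h\|^2\,d\tp .
\end{equation}
If $\chi\equiv1$, then $A_3=0$ and $\|\nabla\sqrt h\|^2\tp=\frac14\|\nabla V\|^2\pi$. So \eqref{eq:dec} proves (ii).

\paragraph{Step 5: the cut-off.}
In case (i), $\|\nabla\sqrt h\|^2\tp=\|\nabla\psi-\psi\nabla V/2\|^2\pi$. This vanishes for $\|x\|>2R$, and $5c^2(2R)^2=720\ell^2$. Hence
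\[
D\le C_\ell(\I+B),\qquad A_3\le4B,\qquad\text{where } B=\int_{\|x\|>R}\|x\|^2\,d\pi .
\]
Couple $X\sim\pi$ and $Z\sim\tp$ so that $\E\|X-Z\|^2\le\I$. Separating the cases $\|Z\|\le\|X\|/2$ and $\|Z\|>\|X\|/2$ gives
\[
B\le4\I+4\,\E\big[\|Z\|^2;\ \|Z\|^2>9d\big].
\]
The last expectation is at most $e^{-9d/4}\E[\|Z\|^2e^{\|Z\|^2/4}]=2d\,2^{d/2}e^{-9d/4}\le e^{-d}$. Substituting in \eqref{eq:D} and \eqref{eq:dec} proves (i). \qed

\section*{Proof of Corollary \ref{cor:vrf}}

It is well known that the RWM operator is positive semidefinite. Indeed $q$ is a positive definite kernel, and
\[
\pi(x)q(y|x)\alpha(x,y)=q(y|x)\int_0^\infty1\{u<\pi(x)\}1\{u<\pi(y)\}\,du .
\]
So the spectral measure $\nu$ of the centred coordinate $x^{(j)}$ lives on $[0,1]$. Its mass is $\Var_\pi(x^{(j)})$, and $\int(1-\lambda)\,d\nu=\frac12\E(x_1^{(j)}-x_0^{(j)})^2\le c^2/2$. By the Cauchy--Schwarz inequality,
\[
\sigma^2_{x^{(j)}}=\int\frac{1+\lambda}{1-\lambda}\,d\nu\ge\frac{2}{c^2}\Var_\pi(x^{(j)})^2 .
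\]
Summing gives $\sum_j\sigma^2_{x^{(j)}}\ge2\{\tr\,\Cov_\pi(x)\}^2/\ell^2$. Finally $\{\tr\,\Cov_\pi(x)\}^{1/2}\ge\sqrt d-W_2(\pi,\tp)\ge\sqrt d/2$. The second assertion follows from Theorem~\ref{thm:upper}(i). \qed

\section*{Proof of Proposition \ref{prop:class}}

We use two results of \citet[Theorem~1 and the mixing bound that follows it in their Section~1.1]{ALPW}. For a potential that is $\frac12$-strongly convex, $\frac32$-smooth and minimised at $0$, they read as follows. First, $\Gap\ge10^{-4}(c^2/2)e^{-3\ell^2}$. Second, the chain started from $\N(0,\frac23I_d)$ is within chi-squared divergence $\delta<1$ of $\pi$ after $C_\ell\,d\log(2d/\delta)$ steps.

For $0\le b\le1/8$ let $\pi_b\propto e^{b\|x\|^2}\pi$. Integration by parts gives
\[
d=-\pi_b(x^\top\nabla\log\pi_b)\ge(\tfrac12-2b)\,\pi_b(\|x\|^2).
\]
Hence $\pi(\|x\|^2)\le2d$. Also the derivative of $\log\pi(e^{b\|x\|^2})$ in $b$ is at most $4d$, so $\pi(e^{b\|x\|^2})\le e^{4bd}$. Since $\|\nabla V(x)\|\le\epsilon\|x\|$ and $6c^2\le1/8$,
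\[
\int e^{5c^2\|x\|^2}\|\nabla V\|^2\,d\pi\le\epsilon^2c^{-2}\,\pi(e^{6c^2\|x\|^2})\le C_\ell\epsilon^2d .
\]
Theorem~\ref{thm:upper}(ii) now gives the first assertion.

Integration by parts also gives $\pi(x)=-\pi(\nabla V)$, so $\|\pi(x)\|^2\le\I\le2\epsilon^2d$. The projection therefore does not increase the error, and it bounds the squared error by $8\epsilon^2d$. Take $\delta=n^{-2}$ in the mixing bound. If $n\ge C_\ell\,d\log(2d)$, the chain is within total variation $1/n$ of $\pi$ after $\lfloor n/2\rfloor$ steps, and at least $n/3$ steps remain. Coupling with a stationary chain adds at most $8\epsilon^2d/n$ to the risk. \qed

\section*{Proof of Theorem \ref{thm:lower}}

The hypothesis implies $d\ge1/\delta_0$ and $n\le e^{\delta_0d}$. We take $\delta_0\le1/8$, and no constant $C$ below depends on $\delta_0$. Write $x=(a,b)$ with $a\in\R^p$, $b\in\R^{d-p}$ and $p=\lfloor d/2\rfloor\ge d/3$.

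\paragraph{Step 1: facts about the class.}
Let $V\in\V_{1/2}$ and $\pi=\pi_V$. Then $\frac23I_d\preceq\Cov_\pi(x)\preceq2I_d$. The upper bound also holds for every exponential tilt of $\pi$. So for a unit vector $e$, the centred variable $Y=e^\top\{x-\pi(x)\}$ satisfies $\E e^{\lambda Y}\le e^{\lambda^2}$, and therefore
\begin{equation}\label{eq:mom}
\E Y^{4m}\le(Cm)^{2m}.
\end{equation}
Since $|V(x)|\le\|x\|^2/4$, we have $\pi\le3^{d/2}\N(\cdot|0,2I_d)$. Let
\[
S=\{\|b\|\ge r\sqrt d,\ \|x\|\le\sqrt d/r\},\qquad 0<r<1/2 .
\]
Chernoff bounds for chi-squared variables give
\[
\E_\pi[\|x\|^2;S^c]\le d\,r^{-2}\,3^{d/2}(er^2)^{d/4}+4d\,6^{d/2}e^{-d/(8r^2)} .
\]
This tends to $0$ as $r\to0$, uniformly in $d\ge8$. Fix an absolute $r$ for which it is at most $1/72$.

\paragraph{Step 2: a random target.}
Choose fixed smooth functions $\omega_1,\omega_2$ with values in $[0,1]$ so that $\omega(x)=\omega_1(\|b\|^2/d)\,\omega_2(\|x\|^2/d)$ equals $1$ on $S$, and vanishes unless $\|b\|>r\sqrt d/2$ and $\|x\|<2\sqrt d/r$. Put $u=b/\|b\|$ and define
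\[
\Phi(x)=\omega(x)\,a\otimes u^{\otimes2m},\qquad
V_{\theta,\eta}(x)=-\omega(x)\,a^\top\theta-\sigma\langle\eta,\Phi(x)\rangle .
\]
Here $\theta\sim\N(0,\sigma^2(p/n)I_p)$, and $\eta$ is an independent tensor of order $2m+1$ with independent standard Gaussian entries. The function $V_{\theta,\eta}$ is smooth, compactly supported, zero near the origin and even in $b$.

Let $\|\eta\|_\vee$ be the supremum of $\langle\eta,e_1\otimes\cdots\otimes e_{2m+1}\rangle$ over unit vectors. On the support of $\omega$ we have $\|a\|\le C\sqrt d$. There, the first and second derivatives of $u$ and $\omega$ along a unit vector are bounded by $C/\sqrt d$ and $C/d$ respectively. The product rule gives
\[
\|\nabla^2V_{\theta,\eta}\|_{\rm op}\le Cd^{-1/2}\big(\|\theta\|+\sigma m^2\|\eta\|_\vee\big).
\]
Define the compact convex sets
\[
\Theta=\{\|\theta\|\le2\sigma\sqrt d\},\qquad \Xi=\{\|\eta\|_\vee\le C_1m\sqrt d\}.
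\]
As $p\le n$, we have $\Pr(\theta\notin\Theta)\le e^{-d/2}$. With $j=2m+1$, take a $1/(2j)$-net of size at most $(1+4j)^d$ in each of the $j$ unit spheres. Then $\|\eta\|_\vee$ is at most twice its maximum over the nets, so for a suitable absolute $C_1$,
\[
\Pr(\eta\notin\Xi)\le2(1+4j)^{jd}e^{-C_1^2m^2d/8}\le e^{-d}.
\]
Set $\sigma=\delta_1\epsilon m^{-3}$, with $\delta_1$ a small absolute constant. Then $V_{\theta,\eta}\in\V_\epsilon$ for all $(\theta,\eta)\in\Theta\times\Xi$.

\paragraph{Step 3: $\theta$ is hard to estimate.}
We claim that every estimator based on $n$ adaptive evaluations of $V_{\theta,\eta}$ satisfies
\begin{equation}\label{eq:bayes}
\E\|\hat\theta-\theta\|^2\ge\frac{\sigma^2p^2}{2n}\ge\frac{\sigma^2d^2}{18n}.
\end{equation}
First fix the points $x_1,\ldots,x_n$. Put $a_i'=\omega(x_i)a_i$ and $U_i=u_i^{\otimes m}$, a unit vector which may be chosen arbitrarily if $\omega(x_i)=0$. Up to sign, the observations are the jointly Gaussian variables
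\[
O_i=\theta^\top a_i'+\sigma\langle\eta,a_i'\otimes U_i\otimes U_i\rangle .
\]
The posterior mean of $\theta$ has the form $\sum_iv_iO_i$ with $v_i\in\R^p$. The trace of the posterior covariance is its risk,
\begin{equation}\label{eq:risk}
\frac{\sigma^2p}{n}\Big\|I_p-\sum_iv_ia_i'^\top\Big\|^2+\sigma^2\Big\|\sum_iv_i\otimes a_i'\otimes U_i\otimes U_i\Big\|^2 .
\end{equation}
Let $\tau=\sum_iv_i^\top a_i'$. The matrix in the first term has trace $p-\tau$, so its squared norm is at least $(p-\tau)^2/p$. The tensor in the second term has the same entries as the square matrix
\[
\sum_{i=1}^n(v_i\otimes U_i)(a_i'\otimes U_i)^\top .
\]
This matrix has rank at most $n$ and trace $\tau$, so its squared norm is at least $\tau^2/n$. Thus \eqref{eq:risk} is at least $\sigma^2\{(p-\tau)^2+\tau^2\}/n\ge\sigma^2p^2/(2n)$.

Adaptivity does not help under a Gaussian prior, by a standard argument \citep{TWW}. Condition on the internal randomness of the algorithm. Each point is then a function of the earlier answers. By induction, the posterior of $(\theta,\eta)$ is the one obtained by regarding the realised points as fixed. The bound on the posterior covariance holds for all choices of points, which proves \eqref{eq:bayes}.

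\paragraph{Step 4: the mean is sensitive to $\theta$ but not to $\eta$.}
For $(\theta,\eta)\in\Theta\times\Xi$, let $M(\theta,\eta)$ be the mean of $a$ under $\pi=\pi_{V_{\theta,\eta}}$. Its derivative in $\theta$ is $\Cov_\pi(a,\omega a)$. For a unit vector $e$, Step~1 gives
\[
\Cov_\pi(e^\top a,\omega\,e^\top a)\ge\Var_\pi(e^\top a)-\big\{2\,\E_\pi[\|x\|^2;S^c]\big\}^{1/2}\ge\tfrac23-\tfrac16=\tfrac12 .
\]
Since $\Theta$ is convex,
\begin{equation}\label{eq:mono}
(\theta-\theta')^\top\{M(\theta,\eta)-M(\theta',\eta)\}\ge\tfrac12\|\theta-\theta'\|^2 .
\end{equation}

The derivative of $M$ in $\eta$ along a unit tensor $\zeta$ is $\sigma\Cov_\pi(a,\langle\zeta,\Phi\rangle)$. Its squared norm is at most
\[
2\sigma^2\E_\pi\langle\zeta,\Phi\rangle^2\le2\sigma^2\|\E_\pi\Phi\Phi^\top\|=2\sigma^2\big\{\E\langle\Phi(x),\Phi(x')\rangle^2\big\}^{1/2},
\]
where $x,x'$ are independent with law $\pi$. When both lie in the support of $\omega$, we have $|a^\top a'|\le Cd$ and $|u^\top u'|\le C|b^\top u'|/\sqrt d$. Because $\pi$ is even in $b$, the variable $b^\top u'$ is centred given $u'$. So \eqref{eq:mom} yields
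\[
\E\langle\Phi(x),\Phi(x')\rangle^2\le Cd^2(Cm/d)^{2m}.
\]
Hence $M(\theta,\cdot)$ is $\Lambda$-Lipschitz on the convex set $\Xi$, with $\Lambda^2=\sigma^2d\,(C_2m/d)^m$ for an absolute $C_2$. If $C_2\delta_0\le1$, the hypothesis on $n$ gives
\begin{equation}\label{eq:lip}
p\Lambda^2\le\sigma^2d^2(C_2\delta_0)^m/n\le C_2\delta_0\,\sigma^2d^2/n .
\end{equation}

\paragraph{Step 5: from the mean to $\theta$.}
Let $\Pi$ be the Euclidean projection on $\Xi$, and put $\bar M(\theta)=\E_\eta M(\theta,\Pi\eta)$ for $\theta\in\Theta$. Averaging \eqref{eq:mono} gives $\|\bar M(\theta)-\bar M(\theta')\|\ge\frac12\|\theta-\theta'\|$. Since $\Pi$ is $1$-Lipschitz, the Gaussian Poincar\'e inequality gives
\[
\E_\eta\|M(\theta,\Pi\eta)-\bar M(\theta)\|^2\le p\Lambda^2 .
\]

Take an algorithm with maximal risk $\mathcal R$ over $\V_\epsilon$, extended arbitrarily to answers that are inconsistent with this class. Let $\hat a$ be the first $p$ coordinates of its output. Let $\hat\theta$ be a measurable minimiser of $\|\hat a-\bar M(\cdot)\|$ over $\Theta$. On the event $\mathcal G=\{(\theta,\eta)\in\Theta\times\Xi\}$,
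\[
\|\hat\theta-\theta\|\le2\|\bar M(\hat\theta)-\bar M(\theta)\|\le4\|\hat a-\bar M(\theta)\| .
\]
Therefore $\E[\|\hat\theta-\theta\|^2;\mathcal G]\le32(\mathcal R+p\Lambda^2)$.

Off $\mathcal G$ we use $\|\hat\theta\|\le2\sigma\sqrt d$, the bound $\Pr(\mathcal G^c)\le2e^{-d/2}$ and the Cauchy--Schwarz inequality:
\[
\E[\|\hat\theta-\theta\|^2;\mathcal G^c]\le C\sigma^2d\,e^{-d/4}\le C\sigma^2d/n\le C\delta_0\,\sigma^2d^2/n .
\]
Combining these bounds with \eqref{eq:bayes} and \eqref{eq:lip},
\[
32\,\mathcal R\ge\Big(\frac1{18}-C\delta_0\Big)\frac{\sigma^2d^2}{n}.
\]
Since $\sigma^2=\delta_1^2\epsilon^2m^{-6}$, the theorem follows for a sufficiently small absolute $\delta_0$. \qed

\end{document}
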